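\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}
\title{Informational Braess' Paradox with Prescribed Cost Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Informational Braess' Paradox (IBP) occurs when users who learn about more roads end up with a higher equilibrium cost. Acemoglu, Makhdoumi, Malekian, and Ozdaglar showed that a network admits IBP for \emph{some} cost functions exactly when it is not series of linearly independent (SLI). We show that in large classes of networks ``some'' can be replaced by ``all'': whatever unbounded cost functions are prescribed, there are demands and information sets that produce IBP. This holds for a series-parallel network if and only if it has a block with at least six routes that is not linearly independent. It also holds for every network containing a subdivision of a sufficiently large 3-connected graph. For the remaining series-parallel networks we determine exactly which convex analytic costs admit IBP. Finally, every undirected network that admits IBP at all, with any number of origin-destination pairs, admits it for any prescribed unbounded costs once edge capacities are suitably rescaled. Rescaling cannot be omitted in general, even for generic costs: the Wheatstone network is immune for an open set of affine costs.
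\end{abstract}

\section{Introduction}

A route guidance system shows its users roads that they did not know. When they take these roads other drivers react, and the users of the system may end up traveling longer than before. \citet{AMMO} named this Informational Braess' Paradox (IBP). Their main theorem states that IBP is impossible in networks that are \emph{series of linearly independent (SLI)}, and that in each remaining network some choice of cost functions produces it. \citet{CHJT} extended this characterization to undirected networks with several origin-destination pairs.

In both theorems, the cost functions are designed to produce the paradox. A traffic authority is in a different position. It can measure the cost functions of its roads, but it controls neither the demand nor what drivers know. If its network is not SLI, it may still hope that its own cost functions are harmless. Accordingly, \citet{AMMO} ask in their concluding remarks how likely the cost functions causing IBP are in non-SLI networks.

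We address this question by fixing the cost functions and letting only demands and information sets vary. Our one addition to the original model is that costs tend to infinity with the load. We call a network \emph{always vulnerable} if every such assignment of costs admits IBP.

Our main result, Theorem \ref{thm:sp}, is that a series-parallel network is always vulnerable if and only if one of its blocks is not linearly independent and has at least six routes. Such a block has at least five routes in any case, and the five-route blocks all have the same simple shape. Apart from this shape, then, the cost functions play no role in series-parallel networks: either none of them admits IBP or all of them do. For the five-route block we give an exact criterion covering affine costs and polynomials with nonnegative coefficients. Theorem \ref{thm:large} goes beyond series-parallel networks. It shows that all but finitely many 3-connected simple graphs are always vulnerable, as is every network containing a $6\times6$ street grid, wherever the origin and destination are placed.

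It is natural to expect that every non-SLI network admits IBP for at least \emph{almost} all costs. Proposition \ref{pro:wheat} disproves this. What does hold for all networks is Theorem \ref{thm:cap}: the characterizations of \citet{AMMO} and \citet{CHJT} remain valid when the cost function of each edge is prescribed arbitrarily and only its capacity can be chosen. Thus no functional form for congestion enlarges the class of immune networks. The classic paradox of \citet{Braess} behaves differently. With costs $a_ex$, equilibria are socially optimal, so adding an edge never hurts a single fully informed population.

The idea behind the proofs is as follows. If IBP is impossible, then information that a group of users wants to use when the group is small must remain useful when the group is larger. In series-parallel networks we use this to show that certain linear combinations of the edge loads of the ordinary Wardrop equilibrium are bounded below as demand grows. With six routes, an average of these combinations is a negative multiple of a load that tends to infinity. This argument needs no smoothness, convexity, or strict monotonicity.

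The monotonicity principle just described adapts an observation of \citet{VC}. They showed, for one population and affine costs, that routes which are unnecessary at some demand either are unnecessary at all lower demands or cause Braess' Paradox at one of them. It rests on the fact that the equilibrium cost is the derivative of the optimal potential \citep{CDS1}. We also use the known monotonicity of equilibrium loads in series-parallel networks \citep{Milchtaich,CDS2}. For the classic paradox, \citet{Milchtaich}, \citet{FGHPZ}, and \citet{CWY} characterize immunity under all cost functions, while \citet{SZ} and \citet{VR} study its prevalence.

Section \ref{sec:model} presents the model, and Section \ref{sec:graph} the network structures that we need. Section \ref{sec:ibp} defines vulnerability and gives an example. Section \ref{sec:main} contains the main results, and Section \ref{sec:end} lists what remains open. The two immunity proofs are in the Appendix.

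\section{Model}\label{sec:model}

We use the model of \citet{AMMO}.

\subsection{Environment}

A \emph{network} is a loopless undirected multigraph $G=(V,\E)$ with distinct terminals $O$ and $D$. A \emph{route} is a simple path from $O$ to $D$, and every vertex and edge lies on some route. We identify a route with its incidence vector in $\mathbb{R}^\E$. A \emph{flow of value $s$} is a vector of edge loads $f=\sum_r h_r r$, where $h_r\ge0$ and $\sum_r h_r=s$.

Each edge has a continuous nondecreasing cost function $c_e:\mathbb{R}^+\to\mathbb{R}^+$. Under a given flow, a path $r$ costs $c(r)=\sum_{e\in r}c_e(f_e)$. We call $\bc=(c_e)_{e\in\E}$ \emph{unbounded} if $c_e(x)\to\infty$ as $x\to\infty$ for every $e$.

There are finitely many types of users. Type $i$ has demand $s_i\ge0$ and an information set $\E_i\subseteq\E$ containing at least one route. It \emph{knows} the routes contained in $\E_i$ and divides its demand among them. A type that knows only one route is \emph{captive}.

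\subsection{Equilibrium}

In an \emph{Information Constrained Wardrop Equilibrium (ICWE)}, each type $i$ uses only the cheapest routes that it knows. Their cost is denoted by $c^{(i)}$. A \emph{Wardrop flow} is the flow of an ICWE with a single type that knows every edge.

\begin{proposition}[{\citealp[Proposition 1 and Theorem 1]{AMMO}}]\label{pro:pot}
The ICWE are exactly the feasible routings that minimize the potential $\Phi(f)=\sum_e\int_0^{f_e}c_e(z)\,dz$. An ICWE exists, and all ICWE give the same edge costs.
\end{proposition}

A limit of equilibria is an equilibrium for the limiting demands. By compactness and Proposition \ref{pro:pot}, equilibrium edge costs are therefore continuous in the demands. The same facts hold when different types have different terminals, a case that we take up in Section \ref{sec:cap}.

\section{Graph-Theoretic Preliminaries}\label{sec:graph}

A \emph{subnetwork} of $G$ is a subgraph that is a network with the same terminals. Every network is a series connection of its \emph{blocks}, the maximal connected subgraphs without a cut vertex.

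A network is \emph{series-parallel (SP)} if it can be built from single edges by series and parallel connections. The routes of an SP network are the directed $O$--$D$ paths of an acyclic orientation. Hence, if $g\le f$ are flows in an SP network, then $f-g$ is a flow. A network is \emph{linearly independent (LI)} if every route has a \emph{private} edge, one that lies on no other route. It is \emph{SLI} if all its blocks are LI. SLI networks are SP.

The \emph{Wheatstone network} has edges $e_1=Ov$, $e_2=Ow$, $e_3=vD$, $e_4=wD$, $e_5=vw$, and routes
\[
U=e_1e_3,\qquad L=e_2e_4,\qquad Z=e_1e_5e_4,\qquad Z'=e_2e_5e_3.
\]
A network fails to be SP exactly when it has a subnetwork that is a subdivided Wheatstone network, possibly with paths attached in series \citep{Duffin,Milchtaich}.

A \emph{lens} is an SP network with exactly two routes. Its \emph{sides} are the two parallel paths on which these routes differ. Two routes are \emph{adjacent} if their union contains no third route, so that a type can know exactly these two.

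\begin{lemma}\label{lem:graph}
Let $G$ be SP but not LI.
\begin{itemize}
\item[(a)] $G$ is obtained from a series connection of two SP networks $A$ and $B$, each with at least two routes, by repeatedly attaching a path in series or an SP network in parallel. Each choice of a route of $A$ and a route of $B$ extends to exactly one route of $G$. We call these routes \emph{inner} and the others \emph{outer}. Every inner route is adjacent to every outer route. If $G$ is a block, it has an outer route.
\item[(b)] If $G$ is a block, it has a subnetwork of this form in which $A$ and $B$ are lenses and there is one outer route.
\item[(c)] If $G$ is a block with at least six routes, it has a subnetwork of this form, with $A$ and $B$ in either order, in which $A$ is a lens and one of the following holds:
\begin{itemize}
\item[(i)] $B$ is a lens and there are two outer routes;
\item[(ii)] $B$ has three routes and there is one outer route;
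\item[(iii)] $B$ consists of two lenses in series and there is one outer route.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Part (a):} If $G$ is a parallel connection, one of its parts is not LI. If it is a series connection, then either both parts have at least two routes, or one is a path and the other is not LI. Induction gives the construction. The outer routes correspond bijectively to the routes of the networks attached in parallel. The union of an inner and an outer route is a lens. If $G$ is a block, the last step of the construction is a parallel attachment.

\textbf{Parts (b) and (c):} An SP network with at least two routes contains a lens. One with at least three routes contains a three-route subnetwork or two lenses in series. Both statements follow by induction. In a parallel connection, take a route from one part and a route or a lens from the other. In a series connection, either one part already has the required number of routes, or both parts are lenses. Applying these statements to $A$ and $B$ and keeping one outer route gives (b). It also gives (c) when $A$ or $B$ has at least three routes. Otherwise $G$ has at least two outer routes. We then keep a lens from one attached network, or one route from each of two.
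\end{proof}

Thus an SP block that is not LI has at least five routes. If it has exactly five, we call it a \emph{five-route block}. It consists of a path $C$ in parallel with a series connection of two lenses $A$ and $B$.

\section{Informational Braess' Paradox with Prescribed Costs}\label{sec:ibp}

Suppose that the information set of type $1$ is enlarged while everything else is held fixed. We mark quantities after this expansion with a tilde. \emph{IBP occurs} if $\tilde c^{(1)}>c^{(1)}$.

\begin{definition}[\textbf{Vulnerability}]
The pair $(G,\bc)$ is \emph{vulnerable} if IBP occurs for some types, demands, information sets, and expansion. Otherwise it is \emph{immune}. The network $G$ is \emph{always vulnerable} if $(G,\bc)$ is vulnerable for every unbounded $\bc$.
\end{definition}

By continuity, a vulnerable pair exhibits IBP on an open set of positive demands. In this language, Theorem 3 of \citet{AMMO} says that $(G,\bc)$ is vulnerable for some $\bc$ if and only if $G$ is not SLI.

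We will use three reductions freely. First, if a subnetwork is vulnerable, then so is the network, since the other edges can be left unknown. Second, a series connection is vulnerable if and only if one of its parts is, since the parts are in equilibrium separately and their costs add \citep[Lemma 2]{AMMO}. Third, a subdivided edge acts as a single edge whose cost function is the sum of those of its pieces.

\begin{example}
Join $O$ to a vertex $v$ by edges $A_0,A_1$, join $v$ to $D$ by edges $B_0,B_1,B_2$, and join $O$ to $D$ by an edge $C$. Give every edge the cost $c_e(x)=x$. Let the demands be $(41,16,20)$, and let
\[
\E_1=\{A_0,B_0,C\},\qquad \E_2=\{A_1,B_1,B_2,C\},\qquad \E_3=\{A_0,B_1,B_2\}.
\]
In equilibrium, type $1$ sends $34$ on $C$ and type $2$ avoids $C$. The loads on $(A_0,A_1,B_0,B_1,B_2,C)$ are $(27,16,7,18,18,34)$. After learning $A_1$, type $1$ sends $1$, $13$, and $27$ on $A_0B_0$, $A_1B_0$, and $C$, while type $2$ sends $8$ on $C$. The loads become $(21,21,14,14,14,35)$, and the cost of type $1$ rises from $34$ to $35$.
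\end{example}

\begin{remark}
Unboundedness cannot be dropped from the definition. In any network, give the $j$th edge the cost $2^j|\E|+x/(1+x)$. The ranges of possible costs of distinct routes are then disjoint. After an expansion, type $1$ either stays where it is, and nothing changes, or moves to a route with a lower range. So IBP does not occur.
\end{remark}

\section{Characterization of Vulnerability}\label{sec:main}

We first prove three lemmas. We then treat series-parallel networks, general networks, and rescaled capacities.

\subsection{Three Key Lemmas}

For the first lemma, fix the information sets, the expansion, and all demands except $s=s_1\ge0$. Let $\phi(s)$ and $\tilde\phi(s)$ be the minimum potentials before and after the expansion. A route that type $1$ newly learns is \emph{attractive at $s$} if, in the equilibrium before the expansion, it is strictly cheaper than every route that type $1$ knew. Different types may have different terminals in this lemma.

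\begin{lemma}\label{lem:value}
Suppose that $(G,\bc)$ is immune.
\begin{itemize}
\item[(a)] The function $\phi-\tilde\phi$ is nonnegative and nondecreasing.
\item[(b)] Suppose that a new route $Q$ is attractive at $s_0$, and is never attractive together with another new route. Then $Q$ is attractive at every $s\ge s_0$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Part (a):} The expansion enlarges the feasible set, so $\phi\ge\tilde\phi$. Let $f$ and $f'$ be equilibrium flows before the expansion at $s$ and $s'$. Convexity of $\Phi$ and the equilibrium condition for $f$ give
\[
\phi(s')-\phi(s)\ge\sum_e c_e(f_e)(f'_e-f_e)\ge(s'-s)\,c^{(1)}(s).
\]
Exchanging $s$ and $s'$ and using continuity of $c^{(1)}$, we get $\phi'=c^{(1)}$. Likewise $\tilde\phi'=\tilde c^{(1)}$, and immunity gives $\tilde c^{(1)}\le c^{(1)}$.

\textbf{Part (b):} For $s>0$, we have $\phi(s)>\tilde\phi(s)$ exactly when the old equilibrium ceases to be an equilibrium after the expansion, that is, when some new route is attractive. Attractiveness of a given route is an open condition on $s$. Hence, by part (a), some new route is attractive at every $s\ge s_0$. The set where $Q$ is attractive and the set where another new route is attractive are disjoint, relatively open, and cover $[s_0,\infty)$. The first is nonempty, so it is the whole interval.
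\end{proof}

The second lemma collects two properties of SP networks. Part (a) is the known monotonicity of loads, in the form that we need.

\begin{lemma}\label{lem:sp}
Let $G$ be SP.
\begin{itemize}
\item[(a)] If $f$ is a Wardrop flow of value $s$ and $0\le s'\le s$, there is a Wardrop flow $g\le f$ of value $s'$.
\item[(b)] If $\bc$ is unbounded, then along any sequence of Wardrop flows whose values tend to infinity, every edge load tends to infinity.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the construction of $G$. Single edges and series connections are immediate, so let $G$ be a parallel connection.

\textbf{Part (a):} Let $\phi_1,\phi_2$ be the minimum potentials of the two parts as functions of the value. They are convex. Let $f$ send $\sigma_1,\sigma_2$ through the parts, and let $(\sigma_1',\sigma_2')$ be an optimal division of $s'$. If $\sigma_1'=\sigma_1+\epsilon$ with $\epsilon>0$, then $\sigma_2'+\epsilon\le\sigma_2$, and
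\[
\phi_2(\sigma_2'+\epsilon)-\phi_2(\sigma_2')\le\phi_2(\sigma_2)-\phi_2(\sigma_2-\epsilon)\le\phi_1(\sigma_1+\epsilon)-\phi_1(\sigma_1)
\]
by convexity and the optimality of $f$. So $(\sigma_1,\sigma_2'+\epsilon)$ is also optimal. By symmetry, we may assume $\sigma_j'\le\sigma_j$ for both $j$, and induction applies.

\textbf{Part (b):} One part carries at least half of the value, so by induction the equilibrium cost tends to infinity. Every route costs at least this much. Hence the values carried by both parts tend to infinity, and induction applies.
\end{proof}

The third lemma turns immunity into a restriction on ordinary Wardrop flows. Call $\tau\in\mathbb{R}^\E$ a \emph{test vector} if there are pairs of adjacent routes $(P,Q),(R_1,R_1'),\dots,(R_m,R_m')$ such that
\[
\tau\cdot P=0,\qquad \tau\cdot Q=1,\qquad \tau\cdot R_j=\tau\cdot R_j'\quad(1\le j\le m),
\]
and every difference of two routes lies in the span of $Q-P$ and the vectors $R_j-R_j'$.

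\begin{lemma}\label{lem:test}
Let $G$ be SP, let $\bc$ be unbounded, and suppose that $(G,\bc)$ is immune. For every test vector $\tau$ there is $s_0$ with the following property. If $f$ is a Wardrop flow of value $s$ and $s_0\le s'\le s$, then some Wardrop flow $f'$ of value $s'$ satisfies $\tau\cdot f'\le\tau\cdot f$. In particular, $\tau\cdot f$ is bounded below on the set of all Wardrop flows.
\end{lemma}

\begin{proof}
Choose $\Lambda\ge1$ so that, for every route $r$, the vector $P-r$ is a combination of $Q-P$ and the $R_j-R_j'$ with coefficients in $[-\Lambda,\Lambda]$. By Lemma \ref{lem:sp}(b), choose $s_0$ so that Wardrop flows of value at least $s_0$ have all loads at least $2m+1$. It suffices to treat $s'=s-\delta$ with $0<\delta\le1/(2\Lambda)$, since this step can be repeated.

\textbf{Step 1:} We construct types from $f$. Type $1$ has demand $1$, is captive on $P$, and learns $Q$. For each $j$, a type of demand $2$ knows exactly $R_j$ and $R_j'$. The vector $f-P-\sum_j(R_j+R_j')$ is nonnegative, so it is a flow, and we assign it to captive types. Now $f$ is feasible before the expansion and minimizes $\Phi$ among all flows of value $s$. Thus $\phi(1)=\tilde\phi(1)$, and Lemma \ref{lem:value}(a) gives
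\begin{equation}\label{eq:useless}
\phi(1-\delta)=\tilde\phi(1-\delta).
\end{equation}

\textbf{Step 2:} Take a Wardrop flow $g\le f$ of value $s-\delta$. Since $f-g$ is a flow of value $\delta$, we can write
\[
g=f-\delta P+\alpha(Q-P)+\sum_j\lambda_j(R_j-R_j'),\qquad |\alpha|,|\lambda_j|\le\Lambda\delta\le\tfrac12.
\]
Then $\tau\cdot g=\tau\cdot f+\alpha$. If $\alpha\le0$, take $f'=g$.

\textbf{Step 3:} If $\alpha>0$, then $g$ is feasible after the expansion when $s_1=1-\delta$. Indeed, type $1$ sends $1-\delta-\alpha$ on $P$ and $\alpha$ on $Q$, and the $j$th two-route type sends $1+\lambda_j$ on $R_j$ and $1-\lambda_j$ on $R_j'$. Hence $\tilde\phi(1-\delta)=\Phi(g)$. Let $f'$ be an equilibrium flow before the expansion at $s_1=1-\delta$. By \eqref{eq:useless}, $\Phi(f')=\Phi(g)$, so $f'$ is a Wardrop flow. Before the expansion, $\tau\cdot r$ is constant over the routes known to any one type, and it is zero for type $1$. Therefore $\tau\cdot f'=\tau\cdot f$.

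The last assertion follows because flows of value at most $s_0$ form a bounded set.
\end{proof}

\subsection{Series-Parallel Networks}

A lens is \emph{balanced} if the cost functions of its two sides are $h(x)$ and $h(x+t)$ for some function $h$ and some $t\ge0$. For affine costs with positive slopes, this means that the two sides have the same total slope.

\begin{theorem}[\textbf{Vulnerability of SP Networks}]\label{thm:sp}
An SP network $G$ is always vulnerable if and only if it has a non-LI block with at least six routes. More precisely, let $\bc$ be unbounded.
\begin{itemize}
\item[(a)] If $G$ has such a block, then $(G,\bc)$ is vulnerable.
\item[(b)] Suppose that $G$ has no such block, and that every $c_e$ is convex and real analytic on $(0,\infty)$. Then $(G,\bc)$ is immune if and only if both lenses of every five-route block are balanced.
\end{itemize}
\end{theorem}

\begin{proof}
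The first statement follows from (a) and (b), since linear costs can be chosen to balance all the lenses in (b).

\textbf{Part (a):} We may assume that $G$ is one of the networks in Lemma \ref{lem:graph}(c). Suppose that $(G,\bc)$ is immune. Denote the sides of $A$ by $A_0,A_1$, and the outer routes by $C$ and, in case (i), $C'$. In cases (i) and (ii), denote the routes of $B$ by $B_j$, and let $r_{ij}$ be the inner route through $A_i$ and $B_j$. Here $B$ is LI, since it has fewer than four routes. In case (iii), denote the sides of the two lenses of $B$ by $B_0,B_1$ and $B_0',B_1'$, and the inner routes by $r_{ijk}$. Write $f(A_i)$, $f(B_j)$, $f(B_k')$, and $f(C')$ for the load on an edge that is private to the indicated alternative. Define $\tau$ and the pairs $(R_j,R_j')$ as follows:
\[
\begin{array}{c|l|l}
\text{Case}&\tau\cdot f&\text{Pairs}\\ \hline
\text{(i)}&f(A_1)-f(B_1)-f(C')&(r_{00},C),\ (r_{11},C),\ (r_{01},C')\\
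\text{(ii)}&f(A_1)-f(B_1)-f(B_2)&(r_{00},C),\ (r_{11},C),\ (r_{12},C)\\
\text{(iii)}&f(A_1)-f(B_1)-f(B_1')&(r_{000},C),\ (r_{110},C),\ (r_{101},C)
\end{array}
\]
Let $P$ be the inner route with all indices zero, and obtain $Q$ from it by replacing $A_0$ with $A_1$. All these pairs are adjacent and have the required values of $\tau$. Modulo $Q-P$, the first index of an inner route is irrelevant. Modulo the listed differences as well, every route is congruent to $C$; in case (iii) we use $r_{011}=r_{010}+r_{001}-r_{000}$. So $\tau$ is a test vector.

This holds for every labeling of the sides of the lenses and, in case (ii), of the routes of $B$. Let $\sigma=f(A_0)+f(A_1)$ be the total inner flow. The average of $\tau\cdot f$ over these labelings is
\[
-f(C'),\qquad \frac{\sigma}{2}-\frac{2\sigma}{3}=-\frac{\sigma}{6},\qquad\text{or}\qquad \frac{\sigma}{2}-\sigma=-\frac{\sigma}{2}
\]
in the three cases. By Lemma \ref{lem:test}, it is bounded below over all Wardrop flows. By Lemma \ref{lem:sp}(b), it tends to $-\infty$ as the value grows. This is a contradiction.

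\textbf{Part (b):} LI blocks are immune by Theorem 3 of \citet{AMMO}, so we may assume that $G$ is a five-route block. The pairs $(r_{00},C)$ and $(r_{11},C)$ show as above that $f(A_1)-f(B_1)$ is given by a test vector. By relabeling, so is each of the four functions
\begin{equation}\label{eq:four}
f(A_i)-f(B_j),\qquad i,j\in\{0,1\}.
\end{equation}
On flows, these functions come in opposite pairs, because $f(A_0)+f(A_1)=f(B_0)+f(B_1)$.

Suppose that $(G,\bc)$ is immune. The costs are analytic, nondecreasing, and nonconstant, hence strictly increasing. So the Wardrop flow is unique and continuous in its value. By Lemma \ref{lem:test}, the functions \eqref{eq:four} are all nondecreasing for large values, and hence eventually constant. So $f(A_1)-f(A_0)$ is eventually a constant $t$, and we may assume $t\ge0$. Both sides of $A$ are eventually used, and $f(A_0)$ takes all large values. Thus $c_{A_0}(x)=c_{A_1}(x+t)$ for all large $x$, and by analyticity for all $x\ge0$. Therefore $A$ is balanced, and likewise $B$. The converse is proved in Appendix \ref{app:five}.
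\end{proof}

In particular, in an SP network that is not SLI, all affine costs with positive slopes are vulnerable, except possibly when the slopes lie in a linear subspace of codimension at least two.

\subsection{General Networks}

A \emph{necklace} consists of a cycle $\Gamma$ with five vertex-disjoint marked arcs, and five vertex-disjoint paths called \emph{ears}. Each ear joins the two ends of its arc and otherwise avoids $\Gamma$. For example, a grid with $6\times6$ vertices contains a necklace in which $\Gamma$ is the boundary.

\begin{theorem}[\textbf{Vulnerability of Well-Connected Networks}]\label{thm:large}
The following hold for any position of the terminals.
\begin{itemize}
\item[(a)] A network is always vulnerable if it contains a necklace, a subdivision of $K_{3,8}$, or a subdivision of the wheel with $12$ spokes.
\item[(b)] There is an absolute constant $N$ such that every network containing a subdivision of a 3-connected graph with at least $N$ vertices is always vulnerable.
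\end{itemize}
\end{theorem}

Most cases reduce to Theorem \ref{thm:sp}. A wheel whose hub is a terminal needs a separate argument.

\begin{lemma}\label{lem:wheel}
Let $G$ consist of a cycle $Dv_1v_2v_3v_4v_5D$ and the five spokes $Ov_j$. Then $G$ is always vulnerable.
\end{lemma}

\begin{proof}
Suppose that $\bc$ is unbounded and $(G,\bc)$ is immune. Let $c_j$ be the cost function of $Ov_j$. Let $c_-$ and $c_+$ be the sums of the cost functions along $v_2v_1D$ and $v_4v_5D$, respectively. Let type $2$ be captive on $Ov_1D$ with demand $d$. Let type $1$ have demand $s$ and know
\[
R_2=Ov_2v_1D,\qquad R_3=Ov_3v_4v_5D,\qquad R_4=Ov_4v_5D.
\]
It learns the edge $v_2v_3$, and thereby the routes
\[
Q=Ov_2v_3v_4v_5D,\qquad Q_3=Ov_3v_2v_1D,\qquad Q_4=Ov_4v_3v_2v_1D.
\]
Since $c(Q)+c(Q_j)\ge c(R_2)+c(R_j)$ for $j=3,4$, the route $Q$ is never attractive together with another new route.

By Lemma \ref{lem:sp}(b), for large $s_0$ a Wardrop flow of value $s_0$ on $R_3\cup R_4$ uses $R_3$ and makes $Ov_3$ more costly than the empty path $Ov_2v_3$. Fix such an $s_0$, and take $d$ so large that $v_1D$ at load $d$ costs more than $R_3$ under this flow. This gives an ICWE at which $Q$ is attractive. By Lemma \ref{lem:value}(b), $Q$ is attractive at all $s\ge s_0$. Let $f_j$ be the equilibrium load on $Ov_j$. Comparing $Q$ with $R_4$ and $R_2$ gives
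\[
c_2(f_2)<c_4(f_4),\qquad c_+(f_3+f_4)<c_-(f_2+d).
\]
We may choose $s_0$ and $d$ to work also for the mirror-image construction. Its equilibrium loads $g_j$ at the same demand $s$ satisfy
\[
c_4(g_4)<c_2(g_2),\qquad c_-(g_2+g_3)<c_+(g_4+d).
\]
Since $f_2+f_3+f_4=g_2+g_3+g_4=s$, the inequalities $g_2+g_3\ge f_2+d$ and $f_3+f_4\ge g_4+d$ are equivalent. Together they would contradict the two inequalities for $c_-$ and $c_+$, so both fail.

In each construction, type $1$ forms a Wardrop flow on an SP network with unbounded costs, one of which is shifted by $d$. So $f_3,g_3\ge d$ for large $s$. It follows that $g_2<f_2$ and $f_4<g_4$. This gives the contradiction $c_2(f_2)<c_4(f_4)\le c_4(g_4)<c_2(g_2)\le c_2(f_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
\textbf{Part (a):} Let $F$ be the given subgraph. Adding an edge $OD$ to $G$ makes it 2-connected, because every vertex lies on a route. By Menger's theorem, $G$ has two disjoint paths, possibly trivial, from $O$ and $D$ to $F$, each meeting $F$ only at its end. So we may assume that the terminals are distinct vertices of $F$. In the same way, we may move the terminals along disjoint paths of $F$, provided that we then use no vertices of these paths other than the new terminals.

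Suppose that $F$ is a necklace. Move the terminals along their ears, if necessary, to distinct vertices of $\Gamma$. At least three marked arcs contain no terminal, and their ears are untouched. Together with $\Gamma$, three such ears form an SP block. Its two branches contain three lenses in total, so it is not LI and has $4+2$ or $8+1$ routes. Theorem \ref{thm:sp}(a) applies.

Suppose that $F$ is a subdivided $K_{3,8}$. It consists of eight trees that share only their three leaves $a,b,c$. Using at most two of the trees, move the terminals to distinct leaves, say $a$ and $b$. The other six trees supply two paths from $a$ to $c$, two from $c$ to $b$, and two from $a$ to $b$. These form a non-LI SP block with six routes.

Finally, suppose that $F$ is a subdivided wheel. If some terminal is off the rim, move one terminal inward to the hub and the other outward to the rim. At least five untouched spokes do not end at the latter terminal, so Lemma \ref{lem:wheel} applies, with $O$ and $D$ exchanged if necessary. If both terminals are on the rim, one of the arcs between them has five spoke ends $w_1,\dots,w_5$, in this order, in its interior. Delete all other spokes and the part of this arc between $w_2$ and $w_3$. What remains is the other arc, in parallel with a series connection of a lens and a three-route network. This is a non-LI SP block with seven routes.

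\textbf{Part (b):} \citet{OOT} proved that, for each $k\ge3$, every sufficiently large 3-connected graph contains a subdivision of the $k$-spoke wheel, of $K_{3,k}$, or of $V_k$. Here $V_k$ is obtained from a ladder with $k$ rungs by contracting the first and last rungs and joining the two resulting vertices by an edge. The graph $V_{12}$ contains a necklace: one rail and the added edge form $\Gamma$, and the ten inner rungs, taken in consecutive pairs, give five ears. Now apply part (a).
\end{proof}

Theorems \ref{thm:sp} and \ref{thm:large} might suggest that almost all affine costs are vulnerable in every non-SLI network. The next result, proved in Appendix \ref{app:wheat}, shows that this is false.

\begin{proposition}\label{pro:wheat}
The Wheatstone network with costs $c_{e_j}(x)=a_jx+b_j$, where $b_j\ge0$, is immune whenever
\[
a_1,a_4,a_5\in[1,1.1],\qquad a_2,a_3\in(0,0.05],\qquad b_2,b_3<b_5/3.
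\]
\end{proposition}

\subsection{Capacities and Multiple Origin-Destination Pairs}\label{sec:cap}

Given \emph{capacities} $\kappa_e>0$, let $\bc^\kappa$ consist of the functions $c_e(x/\kappa_e)$. This rescaling preserves the shape of each cost function and its value at zero load.

We now allow several origin-destination pairs $(O_i,D_i)$. Each type belongs to one pair, and the load on an edge is the total traffic in both directions. Let $G_i$ be the network formed by the routes of pair $i$. \citet{CHJT} proved that IBP occurs for some cost functions if and only if one of the following holds:
\begin{itemize}
\item[(C1)] Some $G_i$ is not SLI.
\item[(C2)] All $G_i$ are SLI, and two of them share a block that is not a cycle and has different terminal sets in the two networks.
\end{itemize}

\begin{theorem}[\textbf{Vulnerability up to Capacities}]\label{thm:cap}
Let $G$ have any number of origin-destination pairs, and let $\bc$ be any unbounded cost assignment. Then $(G,\bc^\kappa)$ is vulnerable for some capacities $\kappa$ if and only if \textup{(C1)} or \textup{(C2)} holds. With a single pair, this is the case if and only if $G$ is not SLI.
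\end{theorem}

\begin{proof}
Necessity follows from the result just quoted. For sufficiency there are three cases. Pairs that we do not mention have zero demand, and capacities that we do not mention equal $1$.

\textbf{Case 1: some $G_i$ is SP but not SLI.} By Lemma \ref{lem:graph}(b), we may assume that $G$ is a five-route block. Let $\kappa=2$ on $A_1$ and $\kappa=1/2$ on $A_0$. Suppose that both $\bc$ and $\bc^\kappa$ are immune. By Lemma \ref{lem:test}, the functions \eqref{eq:four} are bounded below, and hence bounded, on the Wardrop flows of both assignments. So there is $d$ such that $|f(A_i)-\sigma/2|\le d$ in all these flows, where $\sigma$ is the inner flow.

Every large $\sigma$ occurs under both assignments: put the inner routes in equilibrium with value $\sigma$, and load $C$ until it costs the same. Let $f$ and $f'$ be such flows for $\bc$ and $\bc^\kappa$. For large $\sigma$ both sides of $A$ are used, so
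\[
c_{A_0}(\sigma-2d)\le c_{A_0}(2f'(A_0))=c_{A_1}(f'(A_1)/2)\le c_{A_1}(f(A_1))=c_{A_0}(f(A_0))\le c_{A_0}(\sigma/2+d).
\]
Thus $c_{A_0}(2x-4d)\le c_{A_0}(x)$ for all large $x$. Iterating shows that $c_{A_0}$ is bounded, a contradiction.

\textbf{Case 2: some $G_i$ is not SP.} We may assume that $G$ is the Wheatstone network. Write $c_j=c_{e_j}$ and $\beta=c_5(1)+\sum_{j\le4}c_j(0)$. Choose $d>0$ with $c_j(d/2)>\beta$ for $j\le4$, and give $e_5$ capacity $d$. Type $1$ has demand $s$, knows $U$ and $L$, and learns $e_5$. The new routes are never both attractive, since $c(Z)+c(Z')\ge c(U)+c(L)$. We consider two choices of the remaining capacities and suppose that both are immune.

In the first, they all equal $1$. Add a type of demand $d$ captive on $Z'$. At $s=0$, the route $Z$ costs at most $\beta$ and is attractive. By Lemma \ref{lem:value}(b), it is attractive at every $s$. So the amounts $u,\ell$ that type $1$ sends on $U,L$ satisfy
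\[
c_1(u)<c_2(\ell+d),\qquad c_4(\ell)<c_3(u+d).
\]
In the second, $e_1$ has capacity $2$ and $e_2$ has capacity $1/2$. Put the captive type on $Z$ instead. Now $Z'$ is attractive at $s=0$, and hence at every $s$. The corresponding amounts $u',\ell'$ satisfy
\[
c_2(2\ell')<c_1((u'+d)/2),\qquad c_3(u')<c_4(\ell'+d).
\]
Use the same $s$ in both, so large that $u,\ell\ge3d$ (Lemma \ref{lem:sp}(b)). If $u'\ge u+d$, then $\ell'+d\le\ell$, contradicting the inequalities for $c_3$ and $c_4$. So $u'<u+d$ and $\ell'>\ell-d$. This gives the contradiction
\[
c_1(u)<c_2(\ell+d)\le c_2(2\ell')<c_1((u'+d)/2)\le c_1(u).
\]

\textbf{Case 3: \textup{(C2)} holds.} Let $H$ be the shared block, and denote its two terminal pairs by $(O_1,D_1)$ and $(O_2,D_2)$. We may assume $O_2\notin\{O_1,D_1\}$. The graph $H$ is 2-connected, so it has a cycle through $O_1$ and $D_1$. Add a path that meets this cycle only in its two ends, and that passes through $O_2$ if $O_2$ is not on the cycle. The result is a subgraph $\Theta$ consisting of three internally disjoint \emph{branches} with common ends. Move $D_2$ to $\Theta$ along a shortest path in $H-O_2$. The two terminal sets remain different. Pair $i$ lies on a single branch $W_i$, since otherwise $G_i$ would contain a Wheatstone network. Let $S_i$ be the part of $W_i$ between its terminals.

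We choose three edges $g,p,q$. Suppose first that we can take $W_1=W_2$. After exchanging the pairs if necessary, choose $g\in S_2\setminus S_1$, and choose $p$ and $q$ on the other two branches, one on each. Otherwise $S_1\ne W_1$, and we choose $g\in W_1\setminus S_1$, $p\in S_2$, and $q$ on the third branch. In both situations, pair $1$ has adjacent routes $P$ and $Q$ that meet $\{g,p,q\}$ in $\{g,p\}$ and $\{g,q\}$. Pair $2$ has pairwise adjacent routes $R_g,R_p,R_q$ that meet it in $\{g\},\{p\},\{q\}$. Extend these routes to the original terminals by fixed paths outside $\Theta$.

Let $\beta=\sum_ec_e(1)$. Choose positive numbers $m,d,s^*$, in this order, so that
\[
c_p(m)>2\beta,\qquad c_q(d)>c_p(m+1)+\beta,\qquad c_g(s^*/d)>c_q(d)+\beta.
\]
Give $g,p,q$ the capacities $d,s^*,1$, and give all other edges capacity $(m+1)s^*+d$. Type $1$ has demand $s\le s^*$, knows $P$, and learns $Q$. Type $2$ has demand $d$ and knows $R_g$ and $R_q$. Type $3$ has demand $ms^*$ and is captive on $R_p$. The edges other than $g,p,q$ cost at most $\beta$ in total.

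At $s=0$, the route $R_g$ costs at most $\beta$. Hence $q$ costs at most $\beta$, whether or not type $2$ uses it. So $c(Q)-c(P)\le2\beta-c_p(m)<0$. At $s=s^*$, the edge $g$ costs more than $R_q$, so all of type $2$ uses $q$. Then $c(Q)-c(P)\ge c_q(d)-c_p(m+1)-\beta>0$. Thus $Q$ is attractive at $0$ but not at $s^*$, and Lemma \ref{lem:value}(b) shows that $(G,\bc^\kappa)$ is vulnerable.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

Earlier characterizations show that IBP can be produced in a non-SLI network by a suitable choice of costs. We have shown that in most non-SLI series-parallel networks, and in all large 3-connected ones, no choice of unbounded costs prevents it. Fixed tolls and capacity changes preserve unboundedness, so they cannot make these networks immune. Two questions remain open.
\begin{itemize}
\item We have not determined all always vulnerable networks outside the series-parallel class, nor the best constant $N$ in Theorem \ref{thm:large}. By Proposition \ref{pro:wheat}, the exceptions include the Wheatstone network.
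\item Our results give IBP on an open set of demands for suitable information sets. They do not bound the size of this set or of the loss. How large can the loss be made for prescribed cost functions?
\end{itemize}

\appendix
\section{Appendix}

Both proofs below are by contradiction and use the following notation. Suppose that IBP occurs with strictly increasing costs. Then $s_1>0$, since otherwise the expansion changes no load. Let $x_e=\tilde f_e-f_e$ and $y_e=c_e(\tilde f_e)-c_e(f_e)$. These numbers have the same sign. For a set of edges $r$, let $y(r)=\sum_{e\in r}y_e$.

Within each type, match the old routing to the new one in any way. A \emph{move} $r\to r'$ is a positive mass of one type that uses $r$ before the expansion and $r'\ne r$ afterwards. The equilibrium conditions give the following facts.
\begin{itemize}
\item[(M1)] Every move satisfies $\tilde c(r')\le\tilde c(r)$.
\item[(M2)] A move by a type other than $1$ also satisfies $c(r)\le c(r')$, and hence $y(r')\le y(r)$.
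\item[(M3)] Every route $r$ that is optimal for type $1$ before the expansion has $y(r)\ge\tilde c^{(1)}-c^{(1)}>0$.
\item[(M4)] A move from a route with $y\le0$ is therefore not made by type $1$, and does not increase $y$. In particular, for $t\le0$, the set of routes $\{y\le t\}$ does not lose flow.
\end{itemize}

\subsection{Omitted Part of the Proof of Theorem \ref{thm:sp}}\label{app:five}

Let $G$ be a five-route block with convex, strictly increasing costs and balanced lenses. Label the sides so that $y(A_0)\le y(A_1)$ and $y(B_0)\le y(B_1)$. Write $x(\cdot)$ for the load change on a side or on $C$. Let $z=x(C)$, and let $M$ be the set of edges common to all inner routes. Then $x(A_0)+x(A_1)=x(B_0)+x(B_1)=-z$, and $x_e=-z$ on $M$.

A type that knows two inner routes knows all combinations of their sides. Hence, for a move between inner routes, (M1) and (M2) hold in each lens separately.

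\textbf{Case 1: $z\le0$.} By (M3), $C$ was not optimal for type $1$. Its old optimal routes form a product of sets of sides. Let $r_{ij}$ be the one that minimizes $y$ in each lens. If the two sides of a lens have equal $y$, label the side of this route $0$. An index $1$ then means that the side has strictly larger $y$ and that all of type $1$ used it.

If $(i,j)=(0,0)$, all inner routes have $y>0$, so (M4) gives $z=0$. But then $y(A_0),y(B_0)\le0$ and $y(M)=0$, contradicting $y(r_{00})>0$.

If $(i,j)=(0,1)$, both routes through $B_1$ have $y>0$. No move enters $B_1$ from $C$, by (M4), or from $B_0$, by (M2). So $y(B_0)<y(B_1)\le0$, which forces $z>0$. The case $(1,0)$ is symmetric.

If $(i,j)=(1,1)$, all of type $1$ started on a route of largest $y$, so no move increases $y$. Summing over moves gives $\sum_ex_ey_e\le0$. Hence $y=0$, contradicting (M3).

\textbf{Case 2: $z>0$.} Now $y(C)>0$ and $y(M)\le0$, while $y(A_0)$, $y(B_0)$, and $y(r_{00})$ are negative.

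We claim that $y(r_{01})>0$. Suppose not. Some move enters $C$, and by (M4) it starts at an inner route with $y>0$. So $y(r_{11})>0$, and therefore $y(A_1)>y(A_0)$. Some move leaves $A_0$, and it starts at a route with $y\le0$. By (M4) and (M2), it can end neither at $C$ nor in $A_1$. This proves the claim. Likewise $y(r_{10})>0$.

It follows that $x(A_1),x(B_1)>0$. Adding the two inequalities shows that in one lens, say $A$, we have $y(A_0)+y(A_1)>0$. Write the cost function of $A_i$ as $h(\cdot+t_i)$, and put $w_i=\tilde f(A_i)+t_i$. If $w_1\le w_0$, then convexity and $-x(A_0)>x(A_1)>0$ give
\[
y(A_1)=h(w_1)-h(w_1-x(A_1))\le h(w_0-x(A_0))-h(w_0)=-y(A_0),
\]
which is false. So $\tilde c(A_1)>\tilde c(A_0)$, and by (M1) no move goes from $A_0$ to $A_1$.

A move leaving $A_0$ must therefore end at $C$, and by (M4) it starts at $r_{01}$. Thus $\tilde c(C)\le\tilde c(r_{01})<\tilde c(r_{11})$, so there is no move $C\to r_{11}$. A move entering $A_1$ must then be $C\to r_{10}$. Thus $\tilde c(r_{10})\le\tilde c(C)<\tilde c(r_{11})$, so no move goes from $B_0$ to $B_1$. By (M4), there is no move $r_{00}\to C$.

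Put $\psi(r_{ij})=i+j$ and $\psi(C)=1$. We have shown that no move increases $\psi$. But the total of $\psi$ over all users changes by $x(A_1)+x(B_1)+z>0$, a contradiction. \qed

\subsection{Proof of Proposition \ref{pro:wheat}}\label{app:wheat}

Index loads, costs, and their changes by $j=1,\dots,5$. Every flow has $f_3\le f_1+f_5$ and $f_2\le f_4+f_5$. Hence the edge costs satisfy $c_3<(c_1+c_5)/3$ and $c_2<(c_4+c_5)/3$.

Call an equilibrium \emph{$U$-heavy} if $c(Z)\le c(U)$, that is, if $c_4+c_5\le c_3$. In that case $c_1>3c_4+2c_5\ge c_2+c_5$, so $c(Z')<c(U)$ and $c(L)<c(Z)\le c(U)$. A type that knows both $Z$ and $Z'$ knows all routes. We obtain:
\begin{itemize}
\item[(H)] In a $U$-heavy equilibrium, a type that knows $L$ or $Z'$ uses neither $U$ nor $Z$.
\end{itemize}
A type that uses $Z$ and knows a second route knows $U$ or $L$. If it knows $U$, the equilibrium is $U$-heavy. In particular, a type that knows all routes never uses $Z$. The hypotheses are symmetric under $e_1\leftrightarrow e_4$, $e_2\leftrightarrow e_3$, which exchanges $U$ and $L$.

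Let $X_r$ be the change in the total flow on route $r$. Then $x_2=-x_1$, $x_3=-x_4$, and
\[
X_U=x_1-X_Z,\qquad X_L=x_4-X_Z,\qquad X_{Z'}=x_5-X_Z,\qquad x_1+x_4+x_5=2X_Z.
\]

\textbf{Case 1: $X_Z>0$.} Some move enters $Z$, so by symmetry we may assume that the new equilibrium is $U$-heavy. By (H), no move goes from $\{L,Z'\}$ to $\{U,Z\}$. So $x_1\le0$, and there is a move $U\to Z$.

Suppose that $x_4>0$. Then $y(U)<0<y(L)$, and (M4) gives $y(Z)\le y(U)$. Hence $y_5\le y_3-y_4<0$, so $X_{Z'}<0$ and $X_L=x_2-X_{Z'}>0$. If $y(Z')\le0$, the set $\{y\le0\}=\{U,Z,Z'\}$ loses flow. If $y(Z')>0$, then $y_2>0$, so $x_1<0$ and $\{y\le0\}=\{U,Z\}$ loses flow. Both contradict (M4).

Suppose instead that $x_4\le0$. Then $X_{Z'}>0$ and $x_5>0$, and $y(Z')$ exceeds $0$, $y(U)$, and $y(L)$. Some move enters $Z'$. It is made by type $1$: another type cannot come from $U$ or $L$, by (M2), or from $Z$, since it would know all routes. By (H), the move $U\to Z$ is then made by another type, so $y(Z)\le y(U)$. If $y(U)>0$, then $a_3|x_4|>a_1|x_1|$, which gives $y(L)<0$. By (M4) and (H), no move can leave $L$, although $X_L<0$. So $y(Z)\le y(U)\le0$. By (M3), the move of type $1$ into $Z'$ starts at $L$, and $y(L)>0$. Hence $x_1<0$, and $\{y\le0\}=\{U,Z\}$ loses flow, contradicting (M4).

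\textbf{Case 2: $X_Z<0$ and $y(Z)\le0$.} A type other than $1$ leaves $Z$. By symmetry and (H), we may assume that the old equilibrium is $U$-heavy and that this move ends at $U$. So $y(U)\le y(Z)\le0$. By (M3) and (H), the old users of $U$ and $Z$ are not of type $1$ and know neither $L$ nor $Z'$. Thus $x_1\ge0$, and $y(U)\le0$ gives $x_4\ge0$. It follows that $X_L>0$, $x_5<0$, and $y(Z')<0$. By (M3), $y(L)>0$. So $\{y\le0\}=\{U,Z,Z'\}$ loses flow, contradicting (M4).

\textbf{Case 3: $X_Z=0$, or $X_Z<0<y(Z)$.} Let $\mu=\max(|x_1|,|x_4|,|x_5|)$, which is positive by (M3). Since $x_1+x_4+x_5\le0$, at most two of these numbers are positive, and one is at most $-\mu/2$. Also $y(Z)\le2X_Z+0.2\mu$, so $X_Z>-0.1\mu$ in either alternative.

Each $r\in\{U,L,Z'\}$ contains exactly one edge $e_j$ with $j\in\{1,4,5\}$. It satisfies $X_r=x_j-X_Z$ and $|y(r)-a_jx_j|\le0.1\mu$. So the set $\{y\le-0.4\mu\}$ contains at least one of these three routes. Each one that it contains has $x_j\le-0.3\mu/1.1$, and hence $X_r<0$. Since also $X_Z\le0$, this set loses flow, contradicting (M4). \qed

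\end{document}
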